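\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\pa}{\partial}

\begin{document}
\title[Minimal rational curves on group compactifications]{Minimal rational curves on compactifications \\ of algebraic groups}
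\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14M27, 14L30; \ Secondary 14J45, 20M32}

\keywords{Algebraic group, equivariant compactification, minimal rational curve, tangent map, variety of minimal rational tangents, Gauss map, associative algebra}

\begin{abstract}
Let $X$ be a smooth projective compactification of a connected complex algebraic group, equivariant under left and right translations. We prove that the tangent map of every family of minimal rational curves on $X$ is a closed embedding at a general point. In particular, the variety of minimal rational tangents is smooth. The curves of the family passing through the unit are either closures of one-dimensional subgroups or lines in the projectivization of an associative algebra. The group need not be reductive or commutative, and the Picard number of $X$ is arbitrary.
\end{abstract}

\maketitle

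\section*{Introduction}

Let $G$ be a connected algebraic group over $\CC$ with unit $e$ and Lie algebra $\fg$. By a compactification of $G$ we mean a smooth projective variety $X$ containing $G$ as a dense open subset such that the action of $G\times G$ on $G$ by left and right translations extends to $X$. This class includes smooth projective toric varieties, wonderful compactifications of adjoint semisimple groups, and smooth projective equivariant compactifications of vector groups.

A minimal family on a smooth projective variety $X$ is an irreducible component $\cK$ of the normalized space of rational curves on $X$ whose members through a general point $x$ form a non-empty complete family. Let $K_x$ be the fiber over $x$ of the universal curve over $\cK$. Sending a curve to its tangent direction at $x$ we obtain the tangent map
$$
\tau_x\colon K_x\to\PP(T_xX).
$$
Its image is called the variety of minimal rational tangents, or the VMRT. The map $\tau_x$ is a finite morphism by Kebekus~\cite{Ke}, and it is birational onto its image by Hwang and Mok~\cite{HM2}. Hwang~\cite{Hw} asked whether $\tau_x$ is an embedding. For arbitrary varieties the answer is negative, see~\cite{CD,HK}, and the problem is to decide for which natural classes of varieties it is positive.

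For group compactifications the known results are as follows. On a toric variety the VMRT is a linear subspace~\cite{CFH}. Brion and Fu~\cite{BF} described the VMRT of the wonderful compactification of a simple adjoint group, and this was extended to complete symmetric varieties in~\cite{BKP}. Hwang and Li~\cite{HL} asked when minimal rational curves on a compactified symmetric space, in particular on a compactified group, are orbit closures of one-parameter subgroups. They proved that this is so if the Gauss map of the VMRT is non-degenerate, and they treated arbitrary compactifications of simple groups. Much less is known for non-reductive groups. Already for $G=\GG_a^n$ and Picard number one, the theorems of Fu and Hwang on uniqueness of the action and on Euler-symmetry~\cite{FH1,FH2} have smoothness of the VMRT as a hypothesis.

The aim of this paper is to answer Hwang's question for compactifications of all connected algebraic groups. We show that the tangent map is always a closed embedding. Moreover, the minimal rational curves through $e$ are closures of one-dimensional subgroups, with one kind of exception: they may be the lines through the unit in $\PP(A)$, where $A$ is a finite-dimensional associative algebra and $A^\times/\CC^\times$ is a normal subgroup of $G$. In particular, for groups the non-degeneracy hypothesis of~\cite{HL} holds whenever the VMRT is not linear.

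Section~\ref{sec1} fixes notation and recalls the facts on rational curves that we need. In Section~\ref{sec2} we study families of subgroups (Proposition~\ref{psub}) and families with linear VMRT (Proposition~\ref{plin}).

In Section~\ref{sec3} we prove that there are no other families (Theorem~\ref{main}). Translating the points of a general minimal rational curve to $e$, we get a curve in $K_e$ on which the Gauss map is constant. The main step is to show that $\tau_e$ is an immersion also at the limit points of this curve (Proposition~\ref{plim}). It rests on a comparison of the left and the right trivializations of the tangent bundle of $G$. After that, adjunction theory forces either this curve to be a point or $K_e$ to be a projective space.

Section~\ref{sec4} gives two applications. The VMRTs of different minimal families are disjoint (Proposition~\ref{pdis}). If the Picard number is one, then either $X=\PP(A)$ or the inversion of $G$ extends to an automorphism of $X$ (Proposition~\ref{pinv}).

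\section{Rational curves through the unit}
\label{sec1}

Let $X$ be a compactification of $G$, let $n=\dim X$, and let $\pa X=X\setminus G$. We write the differentials of translations as products. Thus a vector $u\in T_gG$ gives the elements $ug^{-1}$ and $g^{-1}u$ of $\fg$. For $w\in\fg$ the vector fields $g\mapsto wg$ and $g\mapsto gw$ come from the action of $G\times G$. So they extend to $X$ and are tangent to $\pa X$ at its smooth points. We denote their values at $x\in X$ by $wx$ and $xw$.

Fix a minimal family $\cK$. It is preserved by the connected group $G\times G$, so $e$ is a general point for $\cK$. Let $t$ be the affine coordinate on $\PP^1$. Denote by $\Hom_\cK\subseteq\Hom(\PP^1,X)$ the irreducible variety of birational parameterizations of members of $\cK$, and put
$$
M=\{f\in\Hom_\cK \mid f(0)=e\}.
$$
We refer to~\cite[Chapter~II]{Ko} for deformation theory of rational curves. For $f\in M$ the bundle $f^*T_X$ is generically generated by global sections. Hence $f$ is free, that is,
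$$
f^*T_X\cong\OO(a_1)\oplus\ldots\oplus\OO(a_n)\quad\text{with all } a_i\ge0.
$$
Let $p=\sum a_i-2$. The scheme $\Hom(\PP^1,X)$ is smooth at $f$, and $M$ is smooth of dimension $p+2$ with
$$
T_fM=\{J\in H^0(\PP^1,f^*T_X)\mid J(0)=0\}.
$$
The open subset of $\Hom_\cK$ given by $f(0)\in G$ is isomorphic to $G\times M$, so $M$ is irreducible. The variety $M$ is a principal $\Aut(\PP^1,0)$-bundle over $K:=K_e$. Thus $K$ is a smooth irreducible complete variety of dimension $p$. We write $[f]$ for the image of $f$ in $K$.

By~\cite[Theorems~3.3 and~3.4]{Ke}, we have $f'(0)\ne0$ for all $f\in M$, and the tangent map
$$
\tau\colon K\to\PP(\fg),\quad [f]\mapsto\CC f'(0),
$$
is finite. So the line bundle $L=\tau^*\OO(1)$ is ample. The VMRT $Z=\tau(K)$ is invariant under the adjoint action of $G$.

A map $f\in M$ is called standard if $f^*T_X\cong\OO(2)\oplus\OO(1)^{p}\oplus\OO^{n-1-p}$. In this case $f$ is an immersion, and the summand $\OO(2)$ is the image of $T_{\PP^1}$. For any $f\in M$ let $E\subseteq f^*T_X$ be the sum of the summands of positive degree, and let $W_f=E_0\subseteq\fg$ be its fiber at $t=0$. Consider the morphism
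$$
\theta\colon M\to\fg,\quad f\mapsto f'(0).
$$
The first lemma is well known, see~\cite{Hw}.

\begin{lemma}\label{lst}
The image of $d_f\theta$ is $W_f$, and $\dim W_f\le p+1$. The following conditions are equivalent.
\begin{enumerate}
\item The map $f$ is standard.
\item The kernel of $d_f\theta$ is one-dimensional.
\item The map $\tau$ is an immersion at $[f]$.
\end{enumerate}
They hold for general $f\in M$.
\end{lemma}

\begin{proof}
The space $T_fM$ consists of the sections of $E$ vanishing at $0$, and $d_f\theta(J)=J'(0)$. Since $E(-1)$ is globally generated, the image of $d_f\theta$ is $W_f$. The differential $\OO(2)\to f^*T_X$ is non-zero, so some $a_i$ is at least $2$. Thus the rank of $E$ is at most $p+1$, with equality exactly for standard $f$. The rank of $d\tau$ at $[f]$ equals $\dim W_f-1$. This proves the equivalences. The last claim holds because $\tau$ is finite.
\end{proof}

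\begin{lemma}\label{ltr}
Let $f\in M$. For $w\in W_f$ the sections $wf$ and $fw$ of $f^*T_X$ lie in $E$. In particular,
$$
E_t=W_f\,f(t)=f(t)\,W_f\quad\text{whenever } f(t)\in G.
$$
The sections $wf$ with $w\in\fg$ generate $f^*T_X/E$ at every point.
\end{lemma}

\begin{proof}
The bundle $f^*T_X/E$ is trivial. So its sections are constant, and it suffices to look at their values at $t=0$.
\end{proof}

The next lemma is the adjunction-theoretic form of Zak's theorem on finiteness of the Gauss map~\cite{Za}. It is important for us that $\tau$ is assumed to be an immersion only along one curve.

\begin{lemma}\label{lga}
Let $\Gamma\subseteq K$ be a complete irreducible curve. Assume that every $f$ with $[f]\in\Gamma$ is standard and that $W_f=W$ is the same for all such $f$. Then $\tau$ is an isomorphism onto a linear subspace.
\end{lemma}

\begin{proof}
By Lemma~\ref{lst}, the Euler sequence restricts to an exact sequence
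$$
0\to L^{-1}|_\Gamma\to W\otimes\OO_\Gamma\to (T_K\otimes L^{-1})|_\Gamma\to0.
$$
Hence $\omega_K\otimes L^{p+1}$ is trivial on $\Gamma$, and $\omega_K\otimes L^p$ has negative degree on $\Gamma$. By~\cite[Theorem~1]{Fu}, for an ample line bundle $L$ on a smooth projective variety $K$ of dimension $p$ the bundle $\omega_K\otimes L^p$ is nef unless $(K,L)\cong(\PP^p,\OO(1))$. So $\tau$ is given by a base point free system of linear forms on $\PP^p$, and such a system is complete.
\end{proof}

Finally, with $f\in M$ we associate its velocity
$$
\xi_f(t)=f'(t)f(t)^{-1}.
$$
This is a rational function of $t$ with values in $\fg$, and $\xi_f(0)=f'(0)$.

\section{Two kinds of families}
\label{sec2}

We start with families whose velocities have constant direction.

\begin{proposition}\label{psub}
Assume that $\xi_f$ takes values in the line $\CC f'(0)$ for general $f\in M$. Then every $f\in M$ is an isomorphism onto the closure of a subgroup of $G$ isomorphic to $\GG_a$ or $\GG_m$, and $\tau$ is a closed embedding.
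\end{proposition}

\begin{proof}
The assumption is a closed condition on $f$, so it holds for all $f\in M$. Let $v=f'(0)$. Near $t=0$ the map $f$ takes values in $\exp(\CC v)$. Hence the curve $C=f(\PP^1)\cap G$ is the Zariski closure of $\exp(\CC v)$. It is a connected one-dimensional subgroup, and it is rational, so it is $\GG_a$ or $\GG_m$. Since $C$ is smooth, the map $f^{-1}(G)\to C$ is an isomorphism. The subgroup $C$ is determined by $\CC v$, and therefore $\tau$ is injective.

The invariant vector field $v$ on $C$ extends to a regular vector field $q_f(t)\pa_t$ on $\PP^1$. Thus
$$
\xi_f(t)=\frac{v}{q_f(t)},\qquad q_f(t)=(1+bt)^2-ct^2,
$$
where $b=b(f)$ and $c=c(f)$ are regular functions on $M$. Replacing $f(t)$ by $f\bigl(t/(1-bt)\bigr)$ we make $b=0$ and do not change $v$ and $c$.

We claim that $c$ is a quadratic form in $v$. All the subgroups $C$ lie in the largest connected affine subgroup of $G$. Fix a faithful linear representation of the latter. If $c=0$, then $C\cong\GG_a$ and $\tr(v^2)=0$. If $c\ne0$, then $C\cong\GG_m$ and $v=\pm2\sqrt{c}\,z\pa_z$, where $z$ is the standard coordinate on $\GG_m$. Hence $\tr(v^2)=4c\sum m_i^2$, where $m_i$ are the weights of $C$. So the function $\tr(v^2)/c$ takes positive integer values on the open subset $\{c\ne0\}$ of the irreducible variety $M$, and it is constant there. In all cases $c=\kappa\tr(v^2)$ on $M$ for some constant $\kappa$.

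Now let $f\in M$ with $b(f)=0$, and let $J\in\Ker d_f\theta$. Choose a holomorphic curve $f_u$ in $M$ with $f_0=f$ and tangent vector $J$. Reparameterize each $f_u$ as above so that $b(f_u)=0$. This changes $J$ by a multiple of $t^2f'(t)$. Put $v_u=f_u'(0)$. For small $t$ we have
$$
f_u(t)=\exp\Bigl(v_u\int_0^t\frac{dr}{1-\kappa\tr(v_u^2)\,r^2}\Bigr).
$$
Since $dv_u/du=0$ at $u=0$, the derivative of the right-hand side at $u=0$ is zero. So $\Ker d_f\theta$ is spanned by $t^2f'(t)$. By Lemma~\ref{lst}, the map $f$ is standard and $\tau$ is an immersion at $[f]$. Thus $\tau$ is a closed embedding.

It remains to note that the immersion $f$ is injective. This is clear for $C\cong\GG_a$. For $C\cong\GG_m$ we embed $X$ equivariantly into a projective space with a linear action of $C$. There the two limit points of a non-trivial orbit are different.
\end{proof}

Now we turn to linear VMRTs. General results on such families are due to Araujo~\cite{Ar}, and for toric varieties the next proposition is essentially contained in~\cite{CFH}. The relation between algebras and compactifications by projective spaces goes back to~\cite{KL,HT} in the commutative case.

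\begin{proposition}\label{plin}
Assume that $\tau$ is an isomorphism onto a linear subspace $\PP(\fh)$. Then $\fh$ is the Lie algebra of a closed connected normal subgroup $H\subseteq G$ with the following properties.
\begin{enumerate}
\item There is an associative algebra $A$ with unit, of dimension $p+2$, such that $H\cong A^\times/\CC^\times$ and the closure $\overline H\subseteq X$ is isomorphic to $\PP(A)$. The members of $\cK$ through $e$ are the lines in $\PP(A)$ through the unit.
\item The natural map $G\times^H\overline H\to X$ is an open embedding.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lst}, every $f\in M$ is standard and $W_f=\fh$. The universal curve over $K\cong\PP^p$ is a $\PP^1$-bundle. The marked points form a section with normal bundle $L^{-1}=\OO(-1)$. Since $H^1(\PP^p,\OO(1))=0$, the universal curve is the blow-up of $\Pi=\PP^{p+1}$ at a point $o$, and this section is the exceptional divisor. So the evaluation map descends to a morphism $\nu\colon\Pi\to X$ with $\nu(o)=e$. It sends the lines through $o$ to the members of $\cK$ through $e$.

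The differential of $\nu$ at $o$ is injective because $f'(0)\ne0$ for all $f\in M$. At the point given by $f\in M$ and $t\in\PP^1\setminus\{0\}$ its image is $\{J(t)\mid J\in T_fM\}=E_t$. So $\nu$ is an immersion. By Lemma~\ref{ltr}, over $G$ it is tangent to the distribution $g\mapsto\fh g$. The subspace $\fh$ is invariant under $\Ad G$, so it is an ideal. Let $H$ be the corresponding connected normal Lie subgroup. Then $\nu$ maps a neighborhood of $o$ onto a neighborhood of $e$ in $H$. Hence the Zariski closure of $H$ in $G$ is $\nu(\Pi)\cap G$. It is irreducible of dimension $\dim\fh$, so it coincides with $H$.

The morphism from $\Pi$ to the normalization of $\overline H$ is finite, surjective and unramified. Its target is normal, so it is \'etale. Its degree divides $\chi(\OO_\Pi)=1$. Thus $\nu$ is the normalization of $\overline H$, and $\Pi$ is a compactification of $H$. The morphism
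$$
G\times^H\Pi\to X,\quad (g,y)\mapsto g\nu(y),
$$
is an isomorphism over $G$. Its differential is everywhere surjective by the last claim of Lemma~\ref{ltr}. By Zariski's Main Theorem, it is an open embedding. This proves~(2) and shows that $\overline H\cong\Pi$.

Write $\Pi=\PP(A)$ for a vector space $A$, and choose a vector $1\in A$ over $e$. Left translations embed $H$ into $\PGL(A)$. Let $\widehat H$ be the preimage of $H$ in $\GL(A)$. The orbit map of the vector $1$ identifies $\widehat H$ with an open subset of $A$. For $h\in\widehat H$ let $r_h\in\GL(A)$ be the lift of the right translation by the image of $h$ such that $r_h(1)=h(1)$. The commutator of $r_h$ with an element of $\widehat H$ is a scalar of determinant one. Since $\widehat H$ is connected, this commutator is trivial. So $r_h$ extends the right translation by $h$ on $\widehat H$, and $\widehat H\times\widehat H$ acts on $A$ linearly.

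By~\cite[Proposition~1]{Ri}, an affine variety containing $\widehat H$ as a dense open subset, to which both translations extend, is a monoid with unit group $\widehat H$. By~\cite[Proposition~4]{ABZ} and its proof, a monoid structure on a vector space is bilinear if both translation actions of the unit group are linear. So $A$ is an associative algebra with $A^\times=\widehat H$.
\end{proof}

\section{The tangent map of a group compactification}
\label{sec3}

The following theorem says that Section~\ref{sec2} covers all minimal families.

\begin{theorem}\label{main}
Let $X$ be a smooth projective $(G\times G)$-equivariant compactification of a connected complex algebraic group $G$, and let $\cK$ be a minimal family on $X$. Then the tangent map at any point of $G$ is a closed embedding, and the VMRT is smooth and irreducible. Every member of $\cK$ meeting $G$ is a smooth standard rational curve. Moreover, at least one of the following holds.
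\begin{enumerate}
\item[(a)] Every member of $\cK$ through $e$ is the closure of a subgroup isomorphic to $\GG_a$ or $\GG_m$.
\item[(b)] The VMRT is linear. There is a normal subgroup $A^\times/\CC^\times$ of $G$ with closure $\PP(A)$, where $A$ is a finite-dimensional associative algebra with unit, and the members of $\cK$ through $e$ are the lines in $\PP(A)$ through the unit.
\end{enumerate}
\end{theorem}

\begin{example}
For any algebra $A$ as above with $\dim A\ge2$, the space $\PP(A)$ is a compactification of $A^\times/\CC^\times$, and the lines form a minimal family. The line through $1$ and $a$ is the closure of a subgroup if and only if $a^2\in\langle1,a\rangle$. So in case~(b) condition~(a) fails exactly when $1,a,a^2$ are linearly independent for some $a\in A$.
\end{example}

\begin{example}
Sending an operator to its graph, we compactify $\GL_r$ by the Grassmannian of $r$-dimensional subspaces in $\CC^{2r}$. The lines through $e$ are the curves $1+tv$, where $v$ has rank one. The VMRT is $\PP^{r-1}\times\PP^{r-1}$. The subgroup corresponding to $v$ is $\GG_m$ if $\tr v\ne0$ and $\GG_a$ otherwise. So both types may occur in one family.
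\end{example}

\begin{example}
Let $G$ be unipotent of class at most two. In exponential coordinates the translations are the affine maps $x\mapsto x+a\pm\frac12[a,x]$. So $\PP(\fg\oplus\CC)$ is a compactification of $G$. Let $Z$ be a smooth irreducible $\Ad G$-invariant proper closed subvariety of the hyperplane $\PP(\fg)$. The blow-up along $Z$ is again a compactification of $G$, and the lines meeting $Z$ give a minimal family with VMRT equal to $Z$. For $G=\GG_a^n$ this construction is well known, and it shows that any smooth irreducible projective variety is a VMRT. For a non-commutative example take $\fg=\CC^3\oplus\Lambda^2\CC^3$, the free two-step nilpotent Lie algebra on three generators, and the quadric $Z=\{(x,y)\mid x\wedge y=0\}$.
\end{example}

The proof of Theorem~\ref{main} requires a study of curves near the boundary. Let $M^\circ\subseteq M$ be the set of standard maps $f$ with the following property: at every point of $f(\PP^1)\cap\pa X$ the boundary is a smooth divisor, and $f$ is transversal to it.

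\begin{lemma}\label{ltv}
The subset $M^\circ$ is open and dense in $M$.
\end{lemma}

\begin{proof}
The conditions are open, and a general map is standard by Lemma~\ref{lst}. The evaluation morphism $\Hom_\cK\times\PP^1\to X$ is smooth along free curves~\cite[II.3.5.4]{Ko}. So a general curve misses any given closed subset of codimension at least two. The preimage of a smooth divisor is a smooth divisor, and it is \'etale over a dense open subset of $\Hom_\cK$. This gives transversality for a general element of $\Hom_\cK$. Applying translations, we obtain it for a general element of $M$.
\end{proof}

Put $N=\{f\in M^\circ\mid f(\infty)\in\pa X\}$. For $f\in N$ the value of the section $t^2f'(t)\in T_fM$ at $\infty$ is transversal to $\pa X$. So $N$ is a smooth hypersurface in $M^\circ$, possibly reducible, and
$$
T_fN=\{J\in T_fM\mid J(\infty)\text{ is tangent to }\pa X\}.
$$

\begin{lemma}\label{ljac}
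Let $f\in N$ and $W=W_f$. For every $w\in W$ there is a unique $J_w\in T_fN$ with $J_w'(0)=w$. There are operators $R,S\in\End(W)$ such that
\begin{equation}\label{ejac}
J_w(t)f(t)^{-1}=t(1+tR)^{-1}w,\qquad f(t)^{-1}J_w(t)=t(1+tS)^{-1}w
\end{equation}
for all $w\in W$ and all $t$ with $f(t)\in G$.
\end{lemma}

\begin{proof}
Let $E'\subset E$ be the sheaf of sections whose value at $\infty$ is tangent to $\pa X$. The summand $\OO(2)$ of $E$ is transversal to $\pa X$ at $\infty$. This gives an exact sequence
$$
0\to\OO(1)\to E'\to\OO(1)^p\to0,
$$
whence $E'\cong\OO(1)^{p+1}$. The space $T_fN$ consists of the sections of $E'$ vanishing at $0$, and the first claim follows.

Both $J_w/t$ and $wf$ are global sections of $E'$ with value $w$ at $0$. For the second section we use Lemma~\ref{ltr} and the invariance of $\pa X$. So their difference lies in $T_fN$, and we can write
$$
wf-J_w/t=J_{Rw}
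$$
with a linear operator $R$. Evaluating at a point $t$ we get $J_{(1+tR)w}(t)=t\,wf(t)$. If $f(t)\in G$, this shows that $1+tR$ is invertible and gives the first formula. The same argument with $fw$ in place of $wf$ gives the second one.
\end{proof}

For $f\in N$ we define an integer $m=m(f)$ by the expansion
$$
\xi_f(t)=v_\infty t^{m-1}+O(t^{m-2})\quad\text{as } t\to\infty,\qquad v_\infty\ne0.
$$
By transversality, the rational function $(f,t)\mapsto\xi_f(t)$ has no poles near $N\times\{\infty\}$ except along this divisor. So the coefficients of its Laurent expansion at $t=\infty$ are regular functions on $N$. Hence $m$ is locally constant on a dense Zariski open subset $N'\subseteq N$. We may choose $N'$ invariant under the scalings of $t$.

\begin{lemma}\label{lgr}
Let $f\in N'$. Then $m\ge0$ and $(1+tR)^{-1}=O(t^m)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
In the coordinate $\varepsilon=1/t$ we have $df/d\varepsilon=-t^2\xi_f(t)f$. If $m<0$, then $t^2\xi_f(t)$ is regular at $\infty$. So $f$ is tangent to $\pa X$ at $\infty$, a contradiction.

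Let $w\in W$, and let $f_u$ be a holomorphic curve in $N'$ with $f_0=f$ and tangent vector $J_w$. The Maurer--Cartan equation gives
$$
\frac{\pa}{\pa u}\Big|_{u=0}\xi_{f_u}(t)=\Ad f(t)\Bigl(\frac{d}{dt}\bigl(f(t)^{-1}J_w(t)\bigr)\Bigr)=\Ad f(t)\bigl((1+tS)^{-2}w\bigr).
$$
Comparing the two formulas in~\eqref{ejac}, we see that $\Ad f(t)$ acts on $W$ as $(1+tR)^{-1}(1+tS)$. Therefore
$$
\frac{\pa}{\pa u}\Big|_{u=0}\xi_{f_u}(t)=(1+tR)^{-1}(1+tS)^{-1}w.
$$
Since $m(f_u)=m$ for small $u$, the left-hand side is $O(t^{m-1})$. This holds for all $w\in W$, so $(1+tR)^{-1}(1+tS)^{-1}=O(t^{m-1})$. Multiplying by $1+tS$ on the right, we obtain the claim.
\end{proof}

Let $f\in M$. For $s\in f^{-1}(G)$ the map $f\cdot f(s)^{-1}$ sends $s$ to $e$. Together with the marked point $s$ it defines a point $\rho_f(s)\in K$. Since $K$ is complete, we obtain a morphism
$$
\rho_f\colon\PP^1\to K.
$$
It is compatible with reparameterizations of $f$. For $s\in f^{-1}(G)\setminus\{\infty\}$ we have $\tau(\rho_f(s))=\CC\xi_f(s)$.

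\begin{proposition}\label{plim}
If $f\in N'$, then the point $\rho_f(\infty)$ is represented by a standard map.
\end{proposition}

\begin{proof}
For large $s\in\CC$ put $c=s^{1-m}$ and
$$
f_s(t)=f(s+ct)f(s)^{-1}.
$$
Then $f_s\in M$ and $[f_s]=\rho_f(s)$.

\smallskip

{\bf Step 1.} We show that $f_s$ converges in $M$ as $s\to\infty$. Since $\xi_{f_s}(t)=c\,\xi_f(s+ct)$, we have
$$
\xi_{f_s}(0)\to v_\infty,\qquad \xi_{f_s}'(0)=s^{2-2m}\xi_f'(s)=O(s^{-m}).
$$
The last expression is rational in $s$ and $m\ge0$, so it has a finite limit. The bundle $M\to K$ has a holomorphic section near $\rho_f(\infty)$. So there are automorphisms $\alpha_s(t)=a_st/(1+b_st)$ such that $g_s=f_s\circ\alpha_s$ converges in $M$. We have
$$
\xi_{g_s}(0)=a_s\xi_{f_s}(0),\qquad \xi_{g_s}'(0)=a_s^2\xi_{f_s}'(0)-2a_sb_s\xi_{f_s}(0).
$$
Both left-hand sides converge, and the limit of the first one is non-zero. Hence $a_s$ has a finite non-zero limit and $b_s$ has a finite limit. Thus $\alpha_s$ converges in $\Aut(\PP^1,0)$, and $f_s$ converges to some $f_\infty\in M$ with $[f_\infty]=\rho_f(\infty)$.

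\smallskip

{\bf Step 2.} We compute $T_{f_s}M$. The sections $(t-s)J_w(t)/t$ of $f^*T_X$ are regular and vanish at $s$. By~\eqref{ejac}, in the right trivialization they are equal to $(t-s)(1+tR)^{-1}w$. This trivialization is preserved by right translations. Replace $t$ by $s+ct$ and $w$ by $c^{-1}(1+sR)w$, and add multiples of the section $t^2f_s'(t)$. We obtain the elements $J\in T_{f_s}M$ with
\begin{equation}\label{etan}
J(t)f_s(t)^{-1}=t(1+tR_s)^{-1}w+\lambda t^2\xi_{f_s}(t),\qquad w\in W,\ \lambda\in\CC,
\end{equation}
where
$$
R_s=cR(1+sR)^{-1}=s^{-m}\bigl(1-(1+sR)^{-1}\bigr).
$$
Here $J'(0)=w$. These elements form a space of dimension $p+2$, so they exhaust $T_{f_s}M$. By Lemma~\ref{lgr}, the operators $R_s$ are bounded as $s\to\infty$.

\smallskip

{\bf Step 3.} Let $J\in T_{f_\infty}M$ and $J'(0)=0$. Since $M$ is smooth, $J$ is a limit of vectors $J^{(s)}\in T_{f_s}M$. The functions $J^{(s)}f_s^{-1}$ converge to $Jf_\infty^{-1}$ uniformly on a small disc around $t=0$. Write $J^{(s)}$ in the form~\eqref{etan} with parameters $w_s$ and $\lambda_s$. Then $w_s\to J'(0)=0$. Since $R_s$ is bounded, the first summand in~\eqref{etan} tends to zero uniformly on a small disc. Since $\xi_{f_s}\to\xi_{f_\infty}\ne0$, the numbers $\lambda_s$ converge, and $J$ is a multiple of $t^2f_\infty'(t)$. So $\Ker d_{f_\infty}\theta$ is one-dimensional, and $f_\infty$ is standard by Lemma~\ref{lst}.
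\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By homogeneity, it suffices to work at the point $e$. The set $N\setminus N'$ has dimension at most $p$ and is invariant under scalings. So its saturation under the two-dimensional group $\Aut(\PP^1,0)$ has dimension at most $p+1$, which is less than $\dim M$. Let $f\in M^\circ$ lie outside this saturation. By Lemma~\ref{ltv}, a general $f\in M$ has this property.

We claim that all points of $\Gamma=\rho_f(\PP^1)$ are represented by standard maps. If $f(s)\in G$, then $\rho_f(s)$ is given by a translate of $f$, and the claim is clear. If $f(s)\in\pa X$, we reparameterize $f$ by an element of $\Aut(\PP^1,0)$ so that $s=\infty$. The new map lies in $N'$, and Proposition~\ref{plim} applies.

For $f(s)\in G$ the subspace of $\fg$ attached to the point $\rho_f(s)$ is $E_sf(s)^{-1}$. By Lemma~\ref{ltr}, it equals $W_f$. On the locus of standard curves this subspace depends continuously on the point of $K$. Hence it equals $W_f$ at all points of $\Gamma$.

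If $\Gamma$ is a curve for some $f$ as above, then $\tau$ is an isomorphism onto a linear subspace by Lemma~\ref{lga}, and Proposition~\ref{plin} gives case~(b). Otherwise $\rho_f$ is constant for general $f$. Then $\xi_f$ takes values in $\CC f'(0)$, and Proposition~\ref{psub} gives case~(a).

In both cases $\tau$ is a closed embedding and all members of $\cK$ through $e$ are smooth. They are standard by Lemma~\ref{lst}. The VMRT is isomorphic to $K$, so it is smooth and irreducible.
\end{proof}

\begin{corollary}\label{cga}
If the VMRT is not a linear subspace, then its Gauss map is finite.
\end{corollary}

\begin{proof}
This follows from Theorem~\ref{main} and Lemma~\ref{lga}.
\end{proof}

\begin{remark}
Both translation actions are used in Lemma~\ref{lgr}. If $G$ is commutative, they coincide, and Theorem~\ref{main} applies to every smooth projective variety with a dense $G$-orbit. In particular, the smoothness hypothesis in~\cite{FH1,FH2} is always satisfied. We do not know whether the tangent map is an embedding for compactifications of a non-commutative group to which only left translations extend.
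\end{remark}

\section{Several families and Picard number one}
\label{sec4}

On a toric variety the VMRTs of different minimal families are disjoint~\cite{CFH}. Let us show that this is true for all groups. We need the following observation.

\begin{lemma}\label{ldiv}
In case~(b) of Theorem~\ref{main}, let $H=A^\times/\CC^\times$. For every $g\in G\setminus H$ there is an effective divisor on $X$ that contains $g$ and does not meet $\overline H$.
\end{lemma}

\begin{proof}
The variety $G/H$ is quasi-projective. So it contains a hypersurface passing through $gH$ and not through $eH$. Take its preimage in $G\times^H\overline H$, which is open in $X$ by Proposition~\ref{plin}, and then take the closure in $X$.
\end{proof}

\begin{proposition}\label{pdis}
Let $\cK_1$ and $\cK_2$ be different minimal families on a compactification $X$ of $G$. Then their VMRTs in $\PP(\fg)$ are disjoint. In particular, the anticanonical degrees $d_1,d_2$ of these families satisfy $d_1+d_2\le n+2$.
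\end{proposition}

\begin{proof}
A curve through $e$ gives a smooth point of $\Hom(\PP^1,X)$, so it belongs to at most one family. Assume that the VMRTs have a common point $\CC v$. If both families satisfy~(a), they both contain the closure of the subgroup tangent to $v$, which is impossible. So we may assume that $\cK_1$ satisfies~(b) with a subgroup $H_1$.

We claim that some member of $\cK_2$ through $e$ lies in $\overline H_1$. If $\cK_2$ satisfies~(a), we take the member tangent to $v$. Let $\cK_2$ satisfy~(b) with a subgroup $H_2$. Then $\dim(H_1\cap H_2)>0$, so the projective spaces $\overline H_1$ and $\overline H_2$ have a common curve. Hence their lines are numerically proportional. If a line in $\overline H_2$ through $e$ were not contained in $\overline H_1$, then Lemma~\ref{ldiv} would give a divisor of positive degree on this line and of degree zero on the lines in $\overline H_1$. This proves the claim.

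Let $f$ parameterize such a member, let $d$ be its degree in $\overline H_1$, and let $r=\dim H_1$. Then $f^*T_{\overline H_1}$ is a subbundle of $f^*T_X$ of rank $r$ and degree $d(r+1)$. Since $f$ is standard, any subbundle of rank $r$ has degree at most $r+1$. So $d=1$, and the curve belongs to $\cK_1$ as well, a contradiction.

The VMRTs have dimensions $d_1-2$ and $d_2-2$. As they are disjoint in $\PP^{n-1}$, the sum of these numbers is at most $n-2$.
\end{proof}

Our last result uses the Cartan--Fubini type extension theorem of Hwang and Mok~\cite{HM1} in the following form. Let $X$ be a Fano manifold of dimension $n$ and Picard number one with a minimal family such that $0<p<n-1$. Assume that the VMRT at a general point is irreducible and has generically finite Gauss map. Then every biholomorphism between connected open subsets of $X$ that preserves the VMRTs extends to an automorphism of $X$.

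\begin{proposition}\label{pinv}
Let $X$ be a compactification of $G$ with Picard number one. Then $G=A^\times/\CC^\times$ and $X=\PP(A)$ for a finite-dimensional associative algebra $A$ with unit, or the inversion $g\mapsto g^{-1}$ extends to an automorphism of $X$.
\end{proposition}

\begin{proof}
If $G$ is an abelian variety, then $X=G$ and there is nothing to prove. Otherwise $G$ contains $\GG_a$ or $\GG_m$, so $X$ is uniruled. Then $X$ is a Fano manifold and carries a minimal family. Let $Z\subseteq\PP(\fg)$ be its VMRT.

If $Z$ is linear, then case~(b) holds by Theorem~\ref{main} and Proposition~\ref{plin}. Every non-zero effective divisor on $X$ is ample, so Lemma~\ref{ldiv} gives $H=G$ and $X=\PP(A)$.

If $Z$ is not linear, then $0<p<n-1$, and the Gauss map of $Z$ is finite by Corollary~\ref{cga}. The VMRT at $g\in G$ is $Zg=gZ$. The differential of the inversion sends $u\in T_gG$ to $-g^{-1}ug^{-1}$, so it maps $Zg$ to $g^{-1}Z$. Thus the inversion preserves the VMRTs and extends to $X$.
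\end{proof}

The first alternative cannot be dropped: for $A=\CC^3$ the inversion is the standard quadratic transformation of $\PP^2$.

\begin{thebibliography}{99}

\bibitem{Ar}
C.~Araujo. Rational curves of minimal degree and characterizations of projective spaces. Math. Ann. 335 (2006), 937--951.

\bibitem{ABZ}
I.~Arzhantsev, S.~Bragin, and Yu.~Zaitseva. Commutative algebraic monoid structures on affine spaces. Commun. Contemp. Math. 22 (2020), 1950064.

\bibitem{BF}
M.~Brion and B.~Fu. Minimal rational curves on wonderful group compactifications. J. \'Ec. polytech. Math. 2 (2015), 153--170.

\bibitem{BKP}
M.~Brion, S.~Kim, and N.~Perrin. Minimal rational curves on complete symmetric varieties. Preprint.

\bibitem{CD}
C.~Casagrande and S.~Druel. Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds. Int. Math. Res. Not. (2015), 10756--10800.

\bibitem{CFH}
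Y.~Chen, B.~Fu, and J.-M.~Hwang. Minimal rational curves on complete toric manifolds and applications. Proc. Edinb. Math. Soc. 57 (2014), 111--123.

\bibitem{FH1}
B.~Fu and J.-M.~Hwang. Uniqueness of equivariant compactifications of $\CC^n$ by a Fano manifold of Picard number~1. Math. Res. Lett. 21 (2014), 121--125.

\bibitem{FH2}
B.~Fu and J.-M.~Hwang. Euler-symmetric projective varieties. Algebr. Geom. 7 (2020), 377--389.

\bibitem{Fu}
T.~Fujita. On polarized manifolds whose adjoint bundles are not semipositive. In: Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. 10, 1987, 167--178.

\bibitem{HT}
B.~Hassett and Yu.~Tschinkel. Geometry of equivariant compactifications of $\GG_a^n$. Int. Math. Res. Not. (1999), 1211--1230.

\bibitem{Hw}
J.-M.~Hwang. Geometry of minimal rational curves on Fano manifolds. In: School on Vanishing Theorems and Effective Results in Algebraic Geometry, ICTP Lect. Notes 6, 2001, 335--393.

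\bibitem{HK}
J.-M.~Hwang and H.~Kim. Varieties of minimal rational tangents on Veronese double cones. Algebr. Geom. 2 (2015), 176--192.

\bibitem{HL}
J.-M.~Hwang and Q.~Li. Minimal rational curves on equivariant compactifications of symmetric spaces. Preprint.

\bibitem{HM1}
J.-M.~Hwang and N.~Mok. Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number~1. J. Math. Pures Appl. 80 (2001), 563--575.

\bibitem{HM2}
J.-M.~Hwang and N.~Mok. Birationality of the tangent map for minimal rational curves. Asian J. Math. 8 (2004), 51--63.

\bibitem{Ke}
S.~Kebekus. Families of singular rational curves. J. Algebraic Geom. 11 (2002), 245--256.

\bibitem{KL}
F.~Knop and H.~Lange. Commutative algebraic groups and intersections of quadrics. Math. Ann. 267 (1984), 555--571.

\bibitem{Ko}
J.~Koll\'ar. Rational Curves on Algebraic Varieties. Ergeb. Math. Grenzgeb. (3) 32, Springer, Berlin, 1996.

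\bibitem{Ri}
A.~Rittatore. Algebraic monoids and group embeddings. Transform. Groups 3 (1998), 375--396.

\bibitem{Za}
F.~Zak. Tangents and Secants of Algebraic Varieties. Transl. Math. Monogr. 127, Amer. Math. Soc., Providence, RI, 1993.

\end{thebibliography}

\end{document}
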